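\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ov}{\overline}
\newcommand{\agree}[2]{\llbracket #1=#2\rrbracket}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Top}{\mathsf{Top}_p}
\newcommand{\Loc}{\mathsf{Loc}_p}

\title[Stone duality without units]{Non-commutative Stone duality for restriction and range semigroupoids without units}
\author{Claude}
\date{Autonomous unpublished manuscript}

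\begin{document}

\begin{abstract}
Kudryavtseva showed that Boolean restriction semigroups with local units are equivalent to ample categories, and that a cosupport operation corresponds to openness of the range map. She anticipated an extension to the generality of the Cockett--Garner correspondence. We prove this extension and remove the hypothesis of local units. Our adjunction and equivalences hold for semigroupoids, over any join restriction category with local glueings, for joins of any prescribed arity, and without properness conditions on morphisms. The geometric objects are \'etale semicategories, whose range map is only partially defined. Over topological spaces we obtain equivalences for all restriction semigroups, and for distributive, Boolean and semi-Boolean ones, assuming neither local units nor meets. We also identify the cofunctors which correspond to cosupport-preserving morphisms, and compare Frobenius openness of the range map with topological openness.
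\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and purpose}
A non-commutative Stone duality recovers a semigroup as the local sections of the domain map of a topological groupoid or category. The inverse case goes back to Resende \cite{Re07}, Lawson \cite{L10} and Lawson and Lenz \cite{LL13}, and the birestriction case to Kudryavtseva and Lawson \cite{KL17}. Cockett and Garner \cite{CG21} treated the one-sided case over an arbitrary base. For every join restriction category $\B$ with local glueings, they showed that join restriction categories hyperconnected over $\B$ are equivalent to source-\'etale partite internal categories in $\B$. Their correspondence assumes identities and does not involve a cosupport operation.

Kudryavtseva \cite[Theorems 1 and 2]{K24} addressed both points in the Boolean case. She constructed an adjunction between preBoolean restriction semigroups with local units and ample categories. From it she derived equivalences for Boolean restriction semigroups with local units, and for Boolean range, \'etale range and birestriction semigroups. In \cite[Subsection 1.1]{K24} she anticipated that these results extend to the generality of \cite{CG21}, using many-object versions of range semigroups. In \cite[Remark 3.10]{K24} she raised the problem of relating openness of the range map to the Frobenius condition of \cite{CGH12}.

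Local units are a real limitation. For $\varnothing\neq Y\subsetneq X$, the partial self-maps of $X$ with domain contained in $Y$ form a Boolean restriction semigroup without local units. Two later papers give representation theorems for such semigroups. Kudryavtseva \cite{K25} embeds any restriction semigroup into the slices of an ample category, after adjoining an identity. Bice, Jones and Kudryavtseva \cite{BJK26} introduce \'etale semicategories, in which an arrow need not have a range, and use them to represent semi-Boolean restriction semigroups with binary meets. They propose a duality without meets as future work.

The purpose of this paper is to prove the extension anticipated in \cite{K24}, with no assumption on units or meets, and to derive from it the answers to the other two problems.

\subsection{Structure and main results}
Our results depend on a base $\B$, such as spaces, locales, smooth manifolds or schemes, and on an {\em arity} $\kappa$ which bounds the size of joins. The arity $1$ imposes no joins, $\omega$ gives finite joins, and $\infty$ gives all joins. A semigroupoid is {\em over $\B$} if it has an action in $\B$ which identifies its projections with the $\kappa$-compact opens. Sections \ref{s:alg} and \ref{s:base} contain the preliminaries. Section \ref{s:slices} passes from semicategories to slices, and Section \ref{s:germs} passes from actions to germs. In Section \ref{s:main} we prove the following.

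\begin{thm}\label{thm1}
Let $\B$ be a join restriction category with local glueings and $\kappa$ an arity. There is an adjunction between $\kappa$-coherent actions of restriction semigroupoids in $\B$ and $\kappa$-coherent semicategories in $\B$. It yields equivalences between the following categories, where all the semicategories and cofunctors are $\kappa$-coherent:
\begin{enumerate}
\item $\kappa$-complete restriction semigroupoids over $\B$, and \'etale semicategories;
\item those with local units, and \'etale categories;
\item $\kappa$-complete range semigroupoids over $\B$, and \'etale categories with open range maps;
\item $\kappa$-complete \'etale range semigroupoids over $\B$, and bi\'etale categories;
\item $\kappa$-bicomplete birestriction semigroupoids over $\B$ acting by partial isomorphisms, and bi\'etale categories with the cofunctors which act injectively.
\end{enumerate}
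In (3)--(5) the morphisms which preserve the cosupport correspond to the Beck--Chevalley cofunctors.
\end{thm}

For $\kappa=\infty$, semigroupoids with identities and total anchor maps, the adjunction and part (1) are the main results of \cite{CG21}. In Section \ref{s:top} we take $\B$ to be locales or spaces. The action is then determined by the semigroupoid, and we obtain, in particular, the following.

\begin{thm}\label{thm2}
There are equivalences between:
\begin{enumerate}
\item all restriction semigroups, and $1$-coherent \'etale topological semicategories with a sober space of objects;
\item distributive restriction semigroups, and $\omega$-coherent \'etale topological semicategories with a sober space of objects;
\item Boolean restriction semigroups, and ample semicategories;
\item semi-Boolean restriction semigroups, and marked ample semicategories.
\end{enumerate}
In (1)--(3) a semigroup has local units if and only if the range map $r$ is total. It admits a cosupport if and only if $r$ is total and topologically open, and it is an \'etale range semigroup if and only if $r$ is a local homeomorphism.
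\end{thm}

The equivalences of \cite{K24} are obtained from part (3) by requiring $r$ and the anchor maps to be total. Part (4) is a duality of the kind proposed in \cite{BJK26}. The class in part (1) cannot be enlarged, since slices always satisfy the restriction identities; thus we say nothing about more general Ehresmann semigroups. Openness in Theorem \ref{thm1} is meant in the Frobenius sense. Proposition \ref{p:topopen} shows when it agrees with topological openness, and Example \ref{e:sober} shows that the two can differ for sober spaces.

The construction of germs by glueing, and the plan of restricting an adjunction to its fixed points, are due to \cite{CG21}. The partial range map is taken from \cite{BJK26}, and the notions concerning range semigroups from \cite{CGH12,K24}. The Beck--Chevalley condition for range-preserving functors appears in \cite[Proposition 8.3]{CG14}. The uniform treatment of arities is suggested by \cite{Ma91,Sh12}.

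\section{Restriction, birestriction and range semigroupoids}\label{s:alg}

A {\em semigroupoid} $S$ has a set $I$ of objects, sets $S(i,j)$, which may be empty, and an associative multiplication $S(j,k)\times S(i,j)\to S(i,k)$. A semigroup is a semigroupoid with one object. Semigroupoids are called semicategories in \cite{K24}; we keep that word for the geometric objects, as in \cite{BJK26}.

\begin{definition} (Restriction semigroupoids)
A {\em restriction semigroupoid} is a semigroupoid with a {\em support} operation $S(i,j)\to S(i,i)$, $s\mapsto s^*$, such that
$$
ss^*=s,\quad s^*t^*=t^*s^*=(s^*t^*)^*,\quad (st)^*=(s^*t)^*,\quad s^*t=t(st)^*
$$
whenever the products are defined. A {\em homomorphism} maps objects to objects and elements to elements, preserving products and supports.
\end{definition}

The elements $s^*\in S(i,i)$ are the {\em projections} and form a semilattice $P_i$. For a projection $e$ we have $(se)^*=s^*e$ and $es=s(es)^*$. For $s,t\in S(i,j)$ write $s\leq t$ if $s=ts^*$, and call $s,t$ {\em compatible} if $st^*=ts^*$. The order is respected by products and supports. Bounded families are pairwise compatible, and $s\leq t$ together with $t^*\leq s^*$ implies $s=t$. The proofs in \cite[Sections 3 and 4]{K24} apply to any number of objects. We say that $S$ has {\em local units} if every $s$ satisfies $es=s$ for some projection $e$.

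\begin{definition} (Range and birestriction semigroupoids)
A {\em cosupport} on a restriction semigroupoid is an operation $S(i,j)\to P_j$, $s\mapsto s^+$, such that $s^+s=s$, $(st)^+=(st^+)^+$ and $e^+=e$ for projections $e$. A {\em range semigroupoid} is a restriction semigroupoid with a cosupport. Its element $s$ is {\em bideterministic} if $se=(se)^+s$ for all projections $e$. A {\em birestriction semigroupoid} is a range semigroupoid in which all elements are bideterministic.
\end{definition}

We have $(es)^+=(es^+)^+=es^+$. Hence $s^+$ is the least projection $e$ with $es=s$, and a cosupport is unique if it exists. Compatible elements $s,t$ of a birestriction semigroupoid are {\em bicompatible} if $s^+t=t^+s$. In this setting $s\leq w$ implies $s=s^+w$, so bounded families are pairwise bicompatible.

\begin{definition} (Arities and completeness)
An {\em arity} $\kappa$ is $1$, an infinite regular cardinal, or $\infty$. A family is {\em $\kappa$-small} if its index set has, respectively, exactly one element, fewer than $\kappa$ elements, or any size. A restriction semigroupoid is {\em $\kappa$-complete} if every $\kappa$-small pairwise compatible family in each $S(i,j)$ has a join. A birestriction semigroupoid is {\em $\kappa$-bicomplete} if this holds for pairwise bicompatible families.
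\end{definition}

\section{The base category}\label{s:base}
\subsection{Local homeomorphisms}
Throughout, $\B$ is a {\em join restriction category}. That is, $\B$ is a category with a support operation, written $f\mapsto\ov f$, in which all compatible families have joins and precomposition preserves joins. Then postcomposition and the support also preserve joins, and the projections at an object $X$ form a frame $\Op(X)$; see \cite[Section 2]{CG21}. We call them the {\em opens} of $X$. Their meet is their composite. A map $f$ is {\em total} if $\ov f=1$.

For $f\colon X\to Y$ and $V\in\Op(Y)$ put $f^{-1}V=\ov{Vf}$. The map $f^{-1}$ preserves binary meets and all joins, $(gf)^{-1}=f^{-1}g^{-1}$, and $Vf=f(f^{-1}V)$. We say that $f$ {\em lands in} $V$ if $Vf=f$ or, equivalently, $f^{-1}V=\ov f$.

A statement about some maps with domain $Z$ holds {\em locally on} $W\in\Op(Z)$ if $W$ is a join of opens $W'$ such that the statement holds once all these maps are precomposed with $W'$. Two maps with supports below $W$ are equal if they are equal locally on $W$.

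A map $f$ is a {\em partial isomorphism} if there is $f^\circ$ with $f^\circ f=\ov f$ and $ff^\circ=\ov{f^\circ}$. Opens are partial isomorphisms, and so are composites of partial isomorphisms. If $(f_k)$ and $(f_k^\circ)$ are both compatible families, then $\bigvee f_k$ is a partial isomorphism with inverse $\bigvee f_k^\circ$. A {\em local homeomorphism} is a total map which is a join of partial isomorphisms. A {\em section} of a total map $d\colon E\to X$ is a map $A\colon X\to E$ with $dA=\ov A$. The next lemma collects facts from \cite[Section 3]{CG21} in the form we need.

\begin{lemma}\label{l:sec}
Let $d\colon E\to X$ be a local homeomorphism.
\begin{enumerate}
\item Every section $A$ is a partial isomorphism and $A^\circ\leq d$. Say that sections $A_k$ {\em cover} $E$ if $\bigvee A_kA_k^\circ=1$. Then the family of all sections covers $E$.
\item For sections $A,B$, the map $\agree AB=A^\circ B$ is an open of $X$. A map $x$ lands in it if and only if $x$ lands in $\ov A$ and $Ax=Bx$.
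\item If $(A_k)$ covers $E$, then each $a\colon Z\to E$ has, locally on $\ov a$, the form $A_kda$. For a section $B$ we have $\ov B=\bigvee_k\agree{A_k}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $d=\bigvee p_k$ with each $p_k$ a partial isomorphism. The $p_k^\circ$ are sections and cover $E$. For a section $A$, each $U_k=p_kA\leq dA$ is an open, and $A=\bigvee\ov{p_k}A=\bigvee p_k^\circ U_k$. The inverses $U_kp_k$ lie below $d$, so they are compatible.

(2) The map $U=A^\circ B\leq dB$ is an open. We have $AU=AA^\circ B\leq B$ and $\ov{AU}=U$, so $U\leq\ov A$ and $AU=BU$. Conversely, if $x$ lands in $\ov A$ and $Ax=Bx$, then $Ux=A^\circ Ax=x$.

(3) The opens $W_k=\ov{A_k^\circ a}$ have join $\ov a$, and $aW_k=A_kA_k^\circ a=A_kdaW_k$. For $a=B$ we have $W_k=\agree{A_k}B$.
\end{proof}

\begin{definition} (Local glueings \cite{CG21})
An {\em atlas} on $X$ is a family of opens $\varphi_{st}$ with $\varphi_{st}=\varphi_{ts}$ and $\varphi_{st}\varphi_{tw}\leq\varphi_{sw}$. The category $\B$ has {\em local glueings} if for each atlas there is a local homeomorphism $E\to X$ with covering sections $A_s$ such that $\agree{A_s}{A_t}=\varphi_{st}$.
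\end{definition}

From now on $\B$ has local glueings. Examples from \cite{CG21} are the categories $\Top$ and $\Loc$ of spaces and of locales, with maps defined on open subspaces.

\subsection{Open maps and coherence}
If there is a least open in which $f$ lands, we call it the {\em image} $\im f$.

\begin{definition} (Open maps, cf.\ \cite{CGH12})
A map $f\colon X\to Y$ is {\em open} if for all $U\in\Op(X)$ and $V\in\Op(Y)$ the map $fU$ has an image and $\im(VfU)=V\im(fU)$.
\end{definition}

For total $f$ this says that $f^{-1}$ has a left adjoint satisfying the Frobenius condition. If $f$ is open, so is each $VfU$.

\begin{lemma}\label{l:open}\mbox{}
\begin{enumerate}
\item A partial isomorphism $f$ is open and $\im f=ff^\circ$.
\item If compatible maps $f_k$ have images, then $\im\bigvee f_k=\bigvee\im f_k$. A join of open maps is open.
\item If $f$ and $g$ are open, then $fg$ is open and $\im(fg)=\im(f\im g)$.
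\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Vf=f$ if and only if $ff^\circ\leq V$. Apply this to $fU$ and $VfU$.

(2) The join lands in $V$ if and only if every $f_k$ does. The second claim follows from the first by distributivity of the frame.

(3) The map $fg$ lands in $V$ if and only if $\ov fg$ lands in $f^{-1}V$. As $g$ is open, this means that $\ov f\im g\leq f^{-1}V$, that is, $f\im g$ lands in $V$. This proves the formula. Applied to $Vf$ and $gU$, it gives $\im(VfgU)=V\im(f\im(gU))=V\im(fgU)$.
\end{proof}

Fix an arity $\kappa$. An open $U$ is {\em $\kappa$-compact} if $U\leq\bigvee V_k$ implies that $U$ lies below the join of a $\kappa$-small subfamily. The set $\K(X)$ of such opens is closed under $\kappa$-small joins. An object $X$ is {\em $\kappa$-coherent} if $\K(X)$ is closed under binary meets and every open is a join of $\kappa$-compact ones. A map $f\colon X\to Y$ is {\em $\kappa$-coherent} if $f^{-1}\K(Y)\subseteq\K(X)$. For $\kappa=\infty$ these conditions always hold.

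\section{Semicategories and their restriction semigroupoids of slices}\label{s:slices}
\subsection{Actions}
\begin{definition} (Actions and their morphisms)
An {\em action} $\theta$ of a restriction semigroupoid $S$ in $\B$ consists of objects $X_i$ and maps $\theta(s)\colon X_i\to X_j$, for $s\in S(i,j)$, such that:
\begin{enumerate}
\item[(A1)] $\theta(st)=\theta(s)\theta(t)$;
\item[(A2)] the $\theta(e)$, for $e\in P_i$, are opens of $X_i$ with join $1$;
\item[(A3)] $\theta(s)^{-1}\theta(e)=\theta((es)^*)$ for $e\in P_j$.
\end{enumerate}
Let $\theta'$ be an action of $T$ on objects $Y_l$. A {\em morphism} $(F,\alpha)\colon(S,\theta)\to(T,\theta')$ consists of a homomorphism $F$, written $i\mapsto i'$ on objects, and {\em anchor maps} $\alpha\colon Y_{i'}\to X_i$, not necessarily total, such that for all projections $e$ and all $s$
\begin{equation}\label{eq:mor}
\alpha^{-1}\theta(e)=\theta'(F(e)),\qquad \alpha\,\theta'(F(s))=\theta(s)\,\alpha.
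\end{equation}
Morphisms compose componentwise.
\end{definition}

An action need not preserve supports: we only have $\ov{\theta(s)}\leq\theta(s^*)$. This is what makes local units unnecessary.

An action is {\em $\kappa$-coherent} if all $X_i$ and $\theta(s)$ are $\kappa$-coherent and all $\theta(e)$ are $\kappa$-compact. If moreover each $\theta\colon P_i\to\K(X_i)$ is bijective, we call it {\em hyperconnected} and say that $S$ is a restriction semigroupoid {\em over $\B$}. A morphism is $\kappa$-coherent if its anchor maps are. By \eqref{eq:mor}, this is automatic between hyperconnected actions.

\subsection{Semicategories}
We describe the multiplication on generalized elements, so that no pullbacks are needed.

\begin{definition} (Semicategories in $\B$)
A {\em semicategory} $C$ consists of a set $I$ of components, objects $X_i$ and $C_{ij}$, maps
$$
d\colon C_{ij}\to X_i,\qquad r\colon C_{ij}\to X_j,\qquad u\colon X_i\to C_{ii}
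$$
with $d$ total and $du=ru=1$, and a multiplication. The latter assigns a map $a\cdot b\colon Z\to C_{ik}$ to all $a\colon Z\to C_{jk}$ and $b\colon Z\to C_{ij}$ with $da\leq rb$, subject to:
\begin{enumerate}
\item[(S0)] $(a\cdot b)z=(az)\cdot(bz)$ for all $z\colon Z'\to Z$;
\item[(S1)] $d(a\cdot b)=db\,\ov a$ and $r(a\cdot b)=ra$;
\item[(S2)] $(a\cdot b)\cdot c=a\cdot(b\cdot c)$ if $da\leq rb$ and $db\leq rc$;
\item[(S3)] $a\cdot(uda)=a$ and $(urb)\cdot b=b\,\ov{rb}$.
\end{enumerate}
It is a {\em category} if all $r$ are total, and {\em \'etale} if all $d$ are local homeomorphisms. An \'etale category is {\em strongly \'etale} if all $r$ are open, and {\em bi\'etale} if all $r$ are local homeomorphisms.
\end{definition}

By (S1) the support of $a\cdot b$ is $\ov a$, so (S0) gives $a\cdot b=a\cdot(b\ov a)$.

\begin{remark}
In $\Top$ the map $r$ is defined on an open set of arrows, and the multiplication is a continuous map on the pairs $(a,b)$ such that $r(b)$ is defined and equals $d(a)$. For an \'etale category in any $\B$ the pullback of $d$ along $r$ exists \cite[Section 3]{CG21}. By (S0) and the Yoneda lemma, the multiplication is then a total map on this pullback. So our \'etale categories are the source-\'etale partite internal categories of \cite{CG21}.
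\end{remark}

A {\em slice} is a section of one of the maps $d$. Let $C^{op}(i,j)$ be the set of slices $X_i\to C_{ij}$, and put
$$
A\odot B=(ArB)\cdot B,\qquad A^*=u\ov A.
$$

\begin{proposition}\label{p:slices}
$C^{op}$ is a restriction semigroupoid with projections $uU$, where $U$ is an open. Its order and compatibility relation are those of $\B$, and $A\mapsto rA$ is an action.
\end{proposition}

\begin{proof}
The product is defined since $dArB\leq rB$. By (S1) it is a slice with support $(rB)^{-1}\ov A$, and $r(A\odot B)=rArB$. By (S0) and (S2),
$$
(A\odot B)\odot E=((ArBrE)\cdot(BrE))\cdot E=(ArBrE)\cdot((BrE)\cdot E)=A\odot(B\odot E).
$$
Put $B'=B\,(rB)^{-1}V$, so that $rB'=VrB$ and $\ov{rB'}=\ov{B'}$. Then (S3) gives
$$
A\odot uU=(AU)\cdot(udAU)=AU,\qquad uV\odot B=(urB')\cdot B'=B\,(rB)^{-1}V.
$$
The restriction identities, (A1)--(A3) and the remaining claims can be read off from these formulas.
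\end{proof}

Let $C^\kappa$ consist of the slices with $\kappa$-compact support. We call $C$ {\em $\kappa$-coherent} if all $X_i$ are $\kappa$-coherent and so is $rA$ for each $A\in C^\kappa$. Then $C^\kappa$ is closed under $\odot$ and $^*$, and its action is hyperconnected. It is $\kappa$-complete, since the join in $\B$ of compatible slices is a slice.

\subsection{Morphisms: cofunctors}
\begin{definition} (Cofunctors)
Let $D$ be a semicategory with objects of objects $Y_l$. A {\em cofunctor} $\Phi\colon C\rightsquigarrow D$ consists of a map $i\mapsto i'$ of components, anchor maps $\alpha\colon Y_{i'}\to X_i$, and a {\em lift} $\rho(a,y)\colon Z\to D_{i'j'}$ for all $a\colon Z\to C_{ij}$ and $y\colon Z\to Y_{i'}$ with $da\leq\alpha y$. Writing $a\triangleright y=r\rho(a,y)$, we require:
\begin{enumerate}
\item[(C0)] $\rho(a,y)z=\rho(az,yz)$;
\item[(C1)] $d\rho(a,y)=y\ov a$ and $\alpha(a\triangleright y)=ra$;
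\item[(C2)] $\rho(u\alpha y,y)=uy\,\ov{\alpha y}$;
\item[(C3)] $\rho(a\cdot b,y)=\rho(a,b\triangleright y)\cdot\rho(b,y)$ if $da\leq rb$ and $db\leq\alpha y$.
\end{enumerate}
It is {\em $\kappa$-coherent} if its anchor maps are.
\end{definition}

As before, $\rho(a,y)$ has support $\ov a$ and equals $\rho(a,y\ov a)$. The identity cofunctor has $\alpha=1$ and $\rho(a,y)=a$. If $\Psi\colon D\rightsquigarrow E$ has anchors $\beta$ and lifts $\rho'$, then $\Psi\Phi$ has anchors $\alpha\beta$ and lifts $\rho'(\rho(a,\beta z),z)$. Each of (C0)--(C3) for $\Psi\Phi$ follows by applying it first for $\Phi$ and then for $\Psi$; for (C3) one also uses $\beta r\rho'(b',z)=rb'$, where $b'=\rho(b,\beta z)$. The formula shows that composition is associative.

For a slice $A$ put $\Phi_*A=\rho(A\alpha,1)$. By (C0) and (C1) this is a slice, and
\begin{equation}\label{eq:push}
\ov{\Phi_*A}=\alpha^{-1}\ov A,\qquad (\Phi_*A)y=\rho(A\alpha y,y),\qquad \alpha\, r\Phi_*A=rA\alpha.
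\end{equation}

\begin{proposition}\label{p:push}
$(\Phi_*,\alpha)\colon C^{op}\to D^{op}$ is a morphism of actions, and $(\Psi\Phi)_*=\Psi_*\Phi_*$.
\end{proposition}

\begin{proof}
Let $W=\alpha^{-1}U$. By (C2), $\Phi_*(uU)=\rho(u\alpha W,W)=uW$. Together with \eqref{eq:push}, this gives \eqref{eq:mor} and shows that $\Phi_*$ preserves supports. Put $y=r\Phi_*B$, so that $\alpha y=rB\alpha$. By (C3),
$$
\Phi_*(A\odot B)=\rho((ArB\alpha)\cdot(B\alpha),1)=\rho(A\alpha y,y)\cdot\Phi_*B=\Phi_*A\odot\Phi_*B.
$$
Finally, $(\Psi\Phi)_*A=\rho'(\rho(A\alpha\beta,\beta),1)=\rho'((\Phi_*A)\beta,1)=\Psi_*\Phi_*A$.
\end{proof}

\section{From an action to an \'etale semicategory}\label{s:germs}
\subsection{The semicategory of germs}
Let $(S,\theta)$ be an action. For $s,t\in S(i,j)$ put
$$
\varphi_{st}=\bigvee\{\theta(v^*)\colon v\leq s,t\}\in\Op(X_i).
$$

\begin{definition} (Presentations)
A {\em presentation} of an \'etale semicategory $C$ is a morphism $\Theta\colon(S,\theta)\to C^{op}$, identical on objects and with identity anchor maps, such that $\Theta(S(i,j))$ covers $C_{ij}$ and $\agree{\Theta(s)}{\Theta(t)}=\varphi_{st}$.
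\end{definition}

For a presentation we have $r\Theta(s)=\theta(s)$, $\ov{\Theta(s)}=\theta(s^*)$, and $\Theta(e)=u\theta(e)$ for projections $e$.

\begin{proposition}\label{p:germs}
Every action $(S,\theta)$ gives a presentation $\Theta$ of an \'etale semicategory $G=\mathsf G(S,\theta)$, called its {\em semicategory of germs}.
\end{proposition}

\begin{proof}
{\em The structure maps.} If $v\leq s,t$ and $w\leq t,t'$, then $vw^*=wv^*\leq s,t'$. So the $\varphi_{st}$ form an atlas. Let $d\colon G_{ij}\to X_i$ be its glueing, with covering sections $\Theta(s)$. Then $\ov{\Theta(s)}=\varphi_{ss}=\theta(s^*)$. Since $\varphi_{se,s}=\theta(s^*e)$, we also have $\Theta(se)=\Theta(s)\theta(e)$ for projections $e$.

For $v\leq s$ we have $\theta(s)\theta(v^*)=\theta(v)$, so $\theta(s)\varphi_{st}=\theta(t)\varphi_{st}$. Hence
$$
\theta(s)\Theta(s)^\circ\,\Theta(t)\Theta(t)^\circ=\theta(t)\varphi_{st}\Theta(t)^\circ\leq\theta(t)\Theta(t)^\circ,
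$$
and the maps $\theta(s)\Theta(s)^\circ$ are compatible. Their join $r$ satisfies $r\Theta(t)=\bigvee_s\theta(s)\varphi_{st}=\theta(t)$. The maps $\Theta(e)$, for $e\in P_i$, are also compatible. Their join $u$ satisfies $u\theta(e)=\Theta(e)$, and $du=ru=1$ by (A2).

{\em The multiplication.} Let $da\leq rb$. A {\em chart} for $(a,b)$ is a triple $(W,s,t)$ such that $W\leq\ov a$ and, with $x=dbW$,
$$
bW=\Theta(t)x,\qquad aW=\Theta(s)\theta(t)x.
$$
By Lemma \ref{l:sec}(3) the opens $W$ of the charts have join $\ov a$. For a chart, $x$ has support $W$ and lands in $\theta(t)^{-1}\theta(s^*)=\theta((st)^*)$. So $\Theta(st)x$ has support $W$.

We claim that these maps agree on overlaps. A chart remains a chart when $W$ is decreased, so consider two charts $(W,s,t)$ and $(W,s',t')$. By Lemma \ref{l:sec}(2), $x$ lands in $\varphi_{tt'}$ and in $\theta(t)^{-1}\varphi_{ss'}$. If $v\leq t,t'$ and $w\leq s,s'$, then $wv\leq st,s't'$ and $(wv)^*=v^*(w^*t)^*$. By (A3) it follows that
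$$
\varphi_{tt'}\;\theta(t)^{-1}\varphi_{ss'}\leq\varphi_{st,s't'}.
$$
Thus $\Theta(st)x=\Theta(s't')x$, as claimed. Define $a\cdot b$ to be the join of the maps $\Theta(st)dbW$ over all charts. If $(W,s,t)$ is a chart for $(a,b)$, then $(z^{-1}W,s,t)$ is a chart for $(az,bz)$, which gives (S0). For every $x\colon Z\to X_i$, the chart $(x^{-1}\theta((st)^*),s,t)$ gives
\begin{equation}\label{eq:mult}
(\Theta(s)\theta(t)x)\cdot(\Theta(t)x)=\Theta(st)x.
\end{equation}

{\em The axioms.} They may be checked locally. On a chart, $d(a\cdot b)W=x$ and $r(a\cdot b)W=\theta(st)x=raW$, which is (S1). For (S2), locally on $\ov a$ we have
$$
c=\Theta(w)x,\qquad b=\Theta(t)\theta(w)x,\qquad a=\Theta(s)\theta(tw)x,
$$
and both sides equal $\Theta(stw)x$ by \eqref{eq:mult}. For (S3), let $a=\Theta(s)x$ with $x=da$. Then $ux=\Theta(s^*)x$, so $a\cdot(ux)=\Theta(ss^*)x=a$. Next, by (A2), locally on $\ov{rb}$ we have $b=\Theta(t)x$ with $x=db$ landing in $\theta(t)^{-1}\theta(e)=\theta((et)^*)$ for a projection $e$. There $urb=\Theta(e)\theta(t)x$, and
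$$
(urb)\cdot b=\Theta(et)x=\Theta(t)\theta((et)^*)x=b.
$$

Finally, \eqref{eq:mult} with $x=1$ gives $\Theta(s)\odot\Theta(t)=\Theta(st)$, and $\Theta(s)^*=u\theta(s^*)=\Theta(s^*)$.
\end{proof}

\subsection{Morphisms}
\begin{proposition}\label{p:univ}
Let $\Theta\colon(S,\theta)\to C^{op}$ be a presentation and $D$ any semicategory. For each morphism $(F,\alpha)\colon(S,\theta)\to D^{op}$ there is a unique cofunctor $\Phi\colon C\rightsquigarrow D$ with anchor maps $\alpha$ such that $\Phi_*\Theta=F$.
\end{proposition}

\begin{proof}
Let $da\leq\alpha y$. A chart for $(a,y)$ is now a pair $(W,s)$ with $W\leq\ov a$ and $aW=\Theta(s)\alpha yW$. These $W$ have join $\ov a$. By \eqref{eq:push} we are forced to put
\begin{equation}\label{eq:lift}
\rho(a,y)W=F(s)yW,
\end{equation}
which proves uniqueness. By \eqref{eq:mor} we have $\alpha^{-1}\theta(s^*)=\ov{F(s)}$, so the right-hand side has support $W$. For two charts $(W,s)$ and $(W,t)$, the map $yW$ lands in
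$$
\alpha^{-1}\varphi_{st}=\bigvee\{\ov{F(v)}\colon v\leq s,t\},
$$
and $F(s)$ and $F(t)$ agree on this open. Hence \eqref{eq:lift} defines $\rho(a,y)$. Charts pull back along any $z$, so (C0) holds. Also $\rho(\Theta(s)\alpha y,y)=F(s)y$ for all $y$, and in particular $\Phi_*\Theta=F$.

On a chart, $dF(s)yW=yW$ and $\alpha rF(s)yW=\theta(s)\alpha yW=raW$, which is (C1). Locally on $\ov{\alpha y}$, the map $\alpha y$ lands in some $\theta(e)$. There $\rho(u\alpha y,y)=F(e)y=u(\alpha^{-1}\theta(e))y=uy$, which is (C2). For (C3), locally on $\ov a$ we have $b=\Theta(t)\alpha y$ and $a=\Theta(s)\theta(t)\alpha y=\Theta(s)\alpha y'$, where $y'=rF(t)y=b\triangleright y$. Then $a\cdot b=\Theta(st)\alpha y$, so
$$
\rho(a\cdot b,y)=(F(s)\odot F(t))y=(F(s)y')\cdot(F(t)y)=\rho(a,y')\cdot\rho(b,y).\qedhere
$$
\end{proof}

\begin{corollary}\label{c:ff}
Let $S\subseteq C^{op}$ and $T\subseteq D^{op}$ be such that the inclusions are presentations. Then $\Phi\mapsto(\Phi_*,\alpha)$ is a bijection from the cofunctors $C\rightsquigarrow D$ with $\Phi_*S\subseteq T$ to the morphisms of actions $S\to T$.
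\end{corollary}

\section{The main results}\label{s:main}
\subsection{The adjunction and the first equivalence}
\begin{lemma}\label{l:unit}
Let $(S,\theta)$ be a $\kappa$-coherent action and $G=\mathsf G(S,\theta)$.
\begin{enumerate}
\item $G$ is $\kappa$-coherent and $\Theta(S)\subseteq G^\kappa$.
\item If $\theta$ is injective on each $P_i$ and bounded $\kappa$-small families in $S$ have joins, then $\Theta$ is injective.
\item If $\theta$ is hyperconnected, each $A\in G^\kappa$ is a $\kappa$-small join $\bigvee\Theta(s_k)$. If then $s=\bigvee s_k$ exists in $S$, we have $\Theta(s)=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A\in G^\kappa$. By Lemma \ref{l:sec}(3), $\ov A$ is a $\kappa$-small join of $\kappa$-compact opens $U_k$ with $AU_k=\Theta(t_k)U_k$ for some $t_k\in S$. For $\kappa$-compact $V$, the open $(rA)^{-1}V=\bigvee U_k\,\theta(t_k)^{-1}V$ is $\kappa$-compact. The inclusion holds because $\ov{\Theta(s)}=\theta(s^*)$.

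(2) Let $\Theta(s)=\Theta(t)$. Then $\theta(s^*)=\theta(t^*)=\varphi_{st}$, and this open equals $\bigvee\theta(v_k^*)$ for a $\kappa$-small family $v_k\leq s,t$. The join $v$ of this family satisfies $v\leq s,t$ and $\theta(v^*)\geq\theta(s^*)$. Hence $v^*=s^*=t^*$ and $s=v=t$.

(3) In the proof of (1) write $U_k=\theta(e_k)$ and put $s_k=t_ke_k$. Then $A=\bigvee\Theta(s_k)$. Suppose that $s=\bigvee s_k$ exists, so that $A\leq\Theta(s)$. Let $\theta(e)=\ov A$. Then $s_k^*\leq e$, so $s_k\leq se$ for all $k$. Thus $s\leq se$ and $\theta(s^*)\leq\ov A$, which gives $A=\Theta(s)$.
\end{proof}

\begin{theorem} (Adjunction theorem)\label{t:adj}
The functor $C\mapsto C^\kappa$ from $\kappa$-coherent semicategories and cofunctors to $\kappa$-coherent actions and morphisms has the left adjoint $\mathsf G$, with unit $\Theta$. The counit is invertible at every \'etale $C$. The unit is invertible at $(S,\theta)$ if and only if $\theta$ is hyperconnected and $S$ is $\kappa$-complete.
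\end{theorem}

\begin{proof}
By \eqref{eq:push} and Proposition \ref{p:push}, $C\mapsto C^\kappa$ is a functor. By Lemma \ref{l:unit}(1) and Proposition \ref{p:univ}, $\Theta\colon S\to G^\kappa$ is a universal arrow to it. This gives the adjunction.

Let $C$ be \'etale. Each slice $A$ is the join of the slices $AU$ with $U$ being $\kappa$-compact, so $C^\kappa$ covers $C$. Moreover, $\agree AB$ is the join of the $\kappa$-compact opens $U\leq\ov A$ with $AU=BU$, so it equals $\varphi_{AB}$. Thus the inclusion $C^\kappa\subseteq C^{op}$ is a presentation. By Proposition \ref{p:univ}, $C$ has the same universal property as $\mathsf G(C^\kappa)$, and the counit is invertible.

If the unit is invertible, then $S$ is hyperconnected and $\kappa$-complete because $G^\kappa$ is. Conversely, assume these two properties. By Lemma \ref{l:unit}(2), $\Theta$ is injective. Write $A\in G^\kappa$ as in Lemma \ref{l:unit}(3). The $\Theta(s_k)$ are bounded and so compatible. By injectivity the $s_k$ are compatible, so their join exists and is mapped to $A$. Thus $\Theta$ is bijective, and its inverse, with identity anchor maps, is a morphism.
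\end{proof}

Restricting the adjunction to its fixed points proves Theorem \ref{thm1}(1).

\subsection{The cases of local units, range and \'etale range semigroupoids}
We call a range semigroupoid $S$ over $\B$ {\em \'etale} if each $\theta(s^*)$ is the join of the opens $\theta(v^*)$ such that $v\leq s$ and $\theta(v)$ is a partial isomorphism. If $S$ is $\kappa$-complete, then $S\cong G^\kappa$, and this says that each $s$ is a $\kappa$-small join of such elements $v$.

\begin{theorem}\label{t:range}
Let $\Theta\colon(S,\theta)\to C^{op}$ be a presentation, where $\theta$ is hyperconnected.
\begin{enumerate}
\item $S$ has local units if and only if $C$ is a category.
\item $S$ admits a cosupport if and only if $C$ is strongly \'etale. In this case $\theta(s^+)=\im\theta(s)$.
\item $S$ is an \'etale range semigroupoid if and only if $C$ is bi\'etale.
\end{enumerate}
\end{theorem}

\begin{proof}
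We have $\theta(s)=r\Theta(s)$ and $r=\bigvee\theta(s)\Theta(s)^\circ$. So the maps $r$ are total if and only if $\ov{\theta(s)}=\theta(s^*)$ for all $s$. By Lemma \ref{l:open} they are open if and only if all $\theta(s)$ are open. Likewise they are joins of partial isomorphisms if and only if all $\theta(s)$ are. We shall also use the following implication:
\begin{equation}\label{eq:lu}
\theta(s^*)\leq\theta(s)^{-1}V\ \Longrightarrow\ es=s\text{ for some projection $e$ with }\theta(e)\leq V.
\end{equation}
Indeed, $V$ is a join of $\kappa$-compact opens, and $\theta(s^*)$ is $\kappa$-compact. So $V$ can be replaced by a $\kappa$-small join of $\kappa$-compact opens below it, which is some $\theta(e)$. Then $(es)^*=s^*$ by (A3), whence $es=s$.

(1) If $es=s$, then $\ov{\theta(s)}=\theta(s)^{-1}\theta(e)=\theta(s^*)$. The converse is \eqref{eq:lu} with $V=1$.

(2) Let $S$ have a cosupport. Then $C$ is a category by (1), and $\theta(s)$ lands in $\theta(s^+)$. If it lands in $V$, then \eqref{eq:lu} gives $e$ with $s^+\leq e$ and $\theta(e)\leq V$. Hence $\im\theta(s)=\theta(s^+)$. For arbitrary opens $U,V$ we have $V\theta(s)U=\bigvee\theta(fse)$, over the projections $e,f$ with $\theta(e)\leq U$ and $\theta(f)\leq V$. By Lemma \ref{l:open}(2),
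$$
\im(V\theta(s)U)=\bigvee_{e,f}\theta(f(se)^+)=V\bigvee_e\theta((se)^+)=V\im(\theta(s)U).
$$
So $\theta(s)$ is open.

Conversely, let $C$ be strongly \'etale. Apply \eqref{eq:lu} with $V=\im\theta(s)$. We get a projection $e$ with $es=s$ and $\theta(e)\leq\im\theta(s)$. Since $\theta(s)$ lands in $\theta(e)$, the latter is an equality. Put $s^+=e$. Then $s^+s=s$, projections are fixed by $^+$, and $(st)^+=(st^+)^+$ by Lemma \ref{l:open}(3).

(3) If $S$ is \'etale, then $r$ is total and each $\theta(s)$ is a join of partial isomorphisms $\theta(v)$, so $C$ is bi\'etale. Conversely, a bi\'etale $C$ is strongly \'etale by Lemma \ref{l:open}, so $S$ has a cosupport. Write $\theta(s)=\bigvee p_k$ with each $p_k$ a partial isomorphism. If $\theta(e)\leq\ov{p_k}$, then $\theta(se)=p_k\theta(e)$ is a partial isomorphism with support $\theta((se)^*)=\theta(e)$. These opens have join $\ov{\theta(s)}=\theta(s^*)$.
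\end{proof}

The theorem applies both to $S\to G^{op}$ and to $C^\kappa\subseteq C^{op}$. Hence the adjunction restricts to each of the three classes, and parts (2)--(4) of Theorem \ref{thm1} follow.

\subsection{The case of birestriction semigroupoids}
\begin{lemma}\label{l:bidet}
Let $S$ be a range semigroupoid over $\B$. If $\theta(s)$ is a partial isomorphism, then $s$ is bideterministic. The converse holds for $\B=\Loc$, and for $\B=\Top$ if the $X_i$ are sober.
\end{lemma}

\begin{proof}
Put $p=\theta(s)$ and $\exists U=\im(pU)$. The elements $se$ and $(se)^+s$ lie below $s$, so they are equal if and only if their supports are. By (A3) and Theorem \ref{t:range}, this means that $p^{-1}\exists U=U\ov p$ for $U=\theta(e)$. Both sides preserve joins. So $s$ is bideterministic if and only if this identity holds for all opens $U$. It does hold for a partial isomorphism, where $\exists U=pUp^\circ$.

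Conversely, the identity gives $\exists(UU')=\im((\exists U')pU)=(\exists U')(\exists U)$. So $\exists$ preserves binary meets and all joins. In the two stated cases, maps correspond bijectively to such functions, and so $\exists=q^{-1}$ for a map $q$. Then $(qp)^{-1}U=U\ov p$ and $(pq)^{-1}V=V\im p$. Hence $qp=\ov p$ and $pq=\im p=\ov q$.
\end{proof}

The converse fails in general, as the map from a two-point indiscrete space to a point shows. This is why parts (4) and (5) of Theorem \ref{thm1} refer to the action.

A {\em bislice} of a bi\'etale category $C$ is a slice $A$ such that $rA$ is a partial isomorphism. Let $\widetilde C^\kappa$ consist of the bislices in $C^\kappa$. A cofunctor {\em acts injectively} if $a\triangleright y=a\triangleright y'$ implies $y=y'$, whenever $da=\alpha y=\alpha y'$ and $\ov a=\ov y=\ov{y'}$.

\begin{theorem} (Equivalence theorem for birestriction semigroupoids)\label{t:bi}
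The assignment $C\mapsto\widetilde C^\kappa$ gives the equivalence in Theorem \ref{thm1}(5).
\end{theorem}

\begin{proof}
Let $C$ be $\kappa$-coherent and bi\'etale. The set $\widetilde C^\kappa$ contains the projections of $C^\kappa$ and is closed under $\odot$. By Theorem \ref{t:range} and Lemma \ref{l:bidet} it is a birestriction semigroupoid over $\B$. By Theorem \ref{t:range}(3) each slice is a join of its members, so, as in Theorem \ref{t:adj}, the inclusion $\widetilde C^\kappa\subseteq C^{op}$ is a presentation. Let $(A_k)$ be a $\kappa$-small bicompatible family in it and put $p_k=rA_k$. Applying $r$ to $A_k^+\odot A_l=A_l^+\odot A_k$ and inverting, we get $p_l^\circ\ov{p_k^\circ}=p_k^\circ\ov{p_l^\circ}$. So $\bigvee A_k$ is a bislice, and $\widetilde C^\kappa$ is $\kappa$-bicomplete.

Conversely, let $S$ be a $\kappa$-bicomplete birestriction semigroupoid over $\B$ acting by partial isomorphisms. By Theorem \ref{t:range}, $G$ is bi\'etale and $\Theta\colon S\to\widetilde G^\kappa$ preserves $^+$. By Lemma \ref{l:unit}(2), $\Theta$ is injective. If $A=\bigvee\Theta(s_k)\in\widetilde G^\kappa$, then the $\Theta(s_k)$ are bicompatible, and hence so are the $s_k$. By Lemma \ref{l:unit}(3), $\Theta$ is surjective.

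In view of Corollary \ref{c:ff}, it remains to show that a $\kappa$-coherent cofunctor $\Phi$ acts injectively if and only if $\Phi_*\widetilde C^\kappa\subseteq\widetilde D^\kappa$. Assume the inclusion. Locally $a=Ada$ with $A\in\widetilde C^\kappa$, and then $a\triangleright y=qy$ for the partial isomorphism $q=r\Phi_*A$. Thus $y=q^\circ(a\triangleright y)$, and $\Phi$ acts injectively.

Now let $\Phi$ act injectively, let $A\in\widetilde C^\kappa$, and put $p=rA$ and $q=r\Phi_*A$. As $D$ is bi\'etale, $q$ is a join of partial isomorphisms $q_k$. The maps $y=q_k^\circ\ov{q_l^\circ}$ and $y'=q_l^\circ\ov{q_k^\circ}$ have the same support, land in $\ov q=\alpha^{-1}\ov p$, and satisfy $qy=qy'$. Since $\alpha q=p\alpha$ and $p$ is a partial isomorphism, $\alpha y=\alpha y'$. For $a=A\alpha y$ we have $a\triangleright y=qy=qy'=a\triangleright y'$, whence $y=y'$. So the $q_k^\circ$ are compatible and $q$ is a partial isomorphism.
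\end{proof}

\subsection{Morphisms preserving the cosupport}\label{ss:bc}
A cofunctor $\Phi$ between strongly \'etale categories is {\em Beck--Chevalley} if for all slices $A$
\begin{equation}\label{eq:bc}
\alpha^{-1}\im(rA)=\im(r\Phi_*A).
\end{equation}
The map $\Phi_*$ is monotone and $\ov{\Phi_*A}=\alpha^{-1}\ov A$, so $\Phi_*$ preserves joins. Hence both sides of \eqref{eq:bc} preserve joins in $A$. It therefore suffices to check \eqref{eq:bc} on $C^\kappa$ or, in the bi\'etale case, on $\widetilde C^\kappa$. There, by Theorem \ref{t:range}(2), it says precisely that $\Phi_*(A^+)=(\Phi_*A)^+$. This completes the proof of Theorem \ref{thm1}.

\section{The localic, topological and Boolean cases}\label{s:top}
\subsection{Eliminating the action}
A restriction semigroupoid is {\em $\kappa$-distributive} if each $P_i$ has $\kappa$-small joins and each map $e\mapsto(es)^*$ preserves them. A homomorphism is {\em $\kappa$-additive} if it preserves $\kappa$-small joins of projections. For $\kappa=1$ both conditions are empty. A restriction semigroup is {\em distributive} if it is $\omega$-distributive and $\omega$-complete.

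We use the following standard facts; see \cite[II.2, II.3]{J82} and \cite{Ma91}. Let $P$ be a meet-semilattice with $\kappa$-small joins over which meets distribute. The down-sets of $P$ closed under $\kappa$-small joins form a frame $\mathrm{Idl}(P)$, whose $\kappa$-compact elements are the principal down-sets. Every $\kappa$-coherent frame is of this form. A map from $P$ to a frame which preserves binary meets and $\kappa$-small joins extends uniquely to a map on $\mathrm{Idl}(P)$ which preserves binary meets and all joins. For $\kappa=1$ and $\kappa=\omega$, the frame $\mathrm{Idl}(P)$ is the topology of the sober space of filters and of prime filters of $P$, respectively.

\begin{theorem}\label{t:loc}
The category of $\kappa$-distributive restriction semigroupoids and $\kappa$-additive homomorphisms is equivalent to the category of restriction semigroupoids over $\Loc$. For $\kappa\in\{1,\omega\}$ it is also equivalent to the category of restriction semigroupoids over $\Top$ with sober $X_i$. Under these equivalences, $\theta(s)$ is a partial isomorphism precisely for the bideterministic elements $s$ of a range semigroupoid.
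\end{theorem}

\begin{proof}
In both settings, maps $X\to Y$ correspond bijectively to functions $\Op(Y)\to\Op(X)$ which preserve binary meets and all joins. Let $S$ be $\kappa$-distributive. Taking $s$ to be a projection shows that meets distribute over $\kappa$-small joins in $P_i$. Define $X_i$ by $\Op(X_i)=\mathrm{Idl}(P_i)$. Since
$$
(es)^*(fs)^*=(es(fs)^*)^*=(efs)^*,
$$
the map $e\mapsto(es)^*$ extends uniquely to $\theta(s)^{-1}$ for a map $\theta(s)$. Axiom (A1) follows from $((es)^*t)^*=(est)^*$, and (A2) and (A3) hold by construction. This action is hyperconnected. Conversely, any hyperconnected action makes $S$ $\kappa$-distributive and identifies $\Op(X_i)$ with $\mathrm{Idl}(P_i)$, after which (A3) determines $\theta$.

For a homomorphism $F$, the first equation in \eqref{eq:mor} has a solution $\alpha$ if and only if $F$ is $\kappa$-additive, and the solution is unique. The second equation then holds, since both of its sides pull $\theta(e)$ back to $\theta'(F((es)^*))$. The last claim is Lemma \ref{l:bidet}.
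\end{proof}

Thus, over locales, Theorem \ref{thm1} is a statement about abstract $\kappa$-distributive semigroupoids. Over spaces, taking one component and $\kappa=1$ or $\kappa=\omega$, we obtain parts (1) and (2) of Theorem \ref{thm2}. The morphisms are the $\kappa$-additive homomorphisms and the $\kappa$-coherent cofunctors. The last two sentences of Theorem \ref{thm2} follow from Theorem \ref{t:range} and the next proposition.

\subsection{Frobenius openness vs topological openness}
A continuous map which sends open sets to open sets is open in our sense, with the usual images. We now consider the converse. A space is $T_D$ if each point $y$ has an open neighbourhood $N$ such that $N\setminus\{y\}$ is open. Case (1) below is due to Banaschewski and Pultr \cite{BP94}.

\begin{proposition}\label{p:topopen}
Let $C$ be a strongly \'etale category in $\Top$. The maps $r$ send open sets to open sets in each of the following cases:
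\begin{enumerate}
\item the spaces $X_i$ are $T_D$;
\item the spaces $X_i$ are sober and $C$ is $\kappa$-coherent for $\kappa=1$ or $\kappa=\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) put $\kappa=\infty$. The images of the slices in $C^\kappa$ form a basis. So it suffices to take $f=rA\colon X_i\to X_j$ with $A\in C^\kappa$ and to show that each $y\in\im f$ is a value of $f$. If $N,N'$ are open, $y\in N$ and $y\notin N'$, then
\begin{equation}\label{eq:frob}
f^{-1}N\not\subseteq f^{-1}N',
\end{equation}
since otherwise $N\cap\im f=\im(Nf)\subseteq N'$. In case (1) take $N'=N\setminus\{y\}$.

In case (2) let $N'$ be the complement of the closure of $y$, and let $N$ run over the $\kappa$-compact open neighbourhoods of $y$. The sets $f^{-1}N$ form a filtered family of compact open sets. In a sober space, if the intersection of such a family lies in an open set, then so does one of its members \cite[Section II-1]{G03}. So \eqref{eq:frob} gives a point $x\notin f^{-1}N'$ lying in all $f^{-1}N$. The points $f(x)$ and $y$ have the same closure, so they are equal.
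\end{proof}

\begin{example}\label{e:sober}
Sobriety alone is not enough. Let $Z$ be the space of finite subsets of $\mathbb N$, as a subspace of $\{0,1\}^{\mathbb N}$. Let $Y=\mathbb N\cup\{\infty\}$, with open sets $\varnothing$ and $[n,\infty]$ for $n\in\mathbb N$. Both spaces are sober, and $f(z)=|z|$ is continuous. Each non-empty open $U\subseteq Z$ is mapped onto some $[n,\infty)$, so $\im(fU)=[n,\infty]$. For $V=[m,\infty]$ we get $\im(VfU)=[\max(m,n),\infty]$. Hence $f$ is open in our sense, although $f(Z)$ is not an open set.

Let $C$ have the space of objects $Z\sqcup Y$ and, besides the units, a clopen copy of $Z$ consisting of arrows $z\to f(z)$. By Theorem \ref{t:range}, $C^{op}$ is a range monoid. However, $r$ is not topologically open.
\end{example}

\subsection{The Boolean case}
From now on $\B=\Top$, $\kappa=\omega$, and there is one component. We write $C_0$ and $C_1$ for the spaces of objects and arrows, identify slices with their images, and write $C^a$ for the semigroup $C^\omega$ of compact slices. A {\em locally compact Stone space} is a Hausdorff space with a basis of compact open sets.

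Consider a restriction semigroup $S$ with a left zero which is a projection, and such that $(s\vee t)w=sw\vee tw$ whenever $s\vee t$ exists. Following \cite{K24}, $S$ is {\em preBoolean} if bounded pairs have joins and the projections form a generalized Boolean algebra. It is {\em Boolean} if, moreover, compatible pairs have joins. We call $S$ {\em semi-Boolean} if bounded pairs have joins and the projections below any given one form a Boolean algebra. Unlike \cite{BJK26}, we do not assume meets. In all three cases $(s\vee t)^*=s^*\vee t^*$ for bounded $s,t$ \cite[Section 4]{K24}. Hence $e\mapsto(es)^*$ preserves $0$ and joins of bounded pairs of projections. The morphisms are the homomorphisms which preserve $0$ and such joins.

\begin{definition} (Ample semicategories)
An \'etale topological semicategory is {\em ample} if $C_0$ is a locally compact Stone space and $r^{-1}(E)$ is closed in $C_1$ for every compact open $E\subseteq C_0$. Cofunctors between ample semicategories are required to be $\omega$-coherent.
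\end{definition}

The compact slices are Hausdorff and form an open cover of $C_1$. So $r^{-1}(E)$ is closed if and only if it meets each of them in a compact set. The closedness condition therefore says exactly that $C$ is $\omega$-coherent. It is automatic if $r$ is total; compare the requirement in \cite{BJK26} that the composable pairs form a closed set.

As in \cite{K24}, a morphism $F\colon S\to T$ is {\em weakly meet-preserving} if $w\leq F(s),F(t)$ implies $w\leq F(v)$ for some $v\leq s,t$. It is {\em proper} if each element of $T$ is a finite join of elements lying below elements of $F(S)$. A cofunctor is {\em injective on arrows} if $\rho(a,y)$ and $y$ determine $a$, and {\em surjective on arrows} if every arrow of $D$ is a lift. We say that it {\em acts surjectively} if, whenever $r(a)=\alpha(y')$, there is $y$ with $\alpha(y)=d(a)$ and $a\triangleright y=y'$.

\begin{theorem} (Equivalence theorem for the Boolean case)\label{t:bool}
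There is an adjunction between preBoolean restriction semigroups and ample semicategories. It restricts to an equivalence between Boolean restriction semigroups and ample semicategories. If $F\colon C^a\to D^a$ corresponds to $\Phi$, then:
\begin{enumerate}
\item every projection of $D^a$ lies below some $F(e)$ if and only if $\alpha$ is total;
\item $F$ is weakly meet-preserving if and only if $\Phi$ is injective on arrows;
\item $F$ is proper if and only if $\Phi$ is surjective on arrows;
\item for strongly \'etale $C$ and $D$, $F$ preserves $^+$ if and only if $\Phi$ acts surjectively.
\end{enumerate}
\end{theorem}

\begin{proof}
PreBoolean semigroups are $\omega$-distributive, and their spaces of prime filters are locally compact Stone spaces. Boolean ones are also $\omega$-complete. For ample $C$ the semigroup $C^a$ is Boolean, with unions as joins. So the first two claims follow from Theorems \ref{t:adj} and \ref{t:loc}.

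(1) The domain of $\alpha$ is the directed union of the domains of the slices $F(e)$. Now use compactness.

(2) By \eqref{eq:push}, $\Phi$ is injective on arrows if and only if $F(A)\cap F(B)=\bigcup\{F(V)\colon V\leq A,B\}$ for all $A,B\in C^a$. The union is directed. By compactness, the equality holds if and only if each compact slice in the left-hand side lies in some $F(V)$.

(3) The lifts form the union of the slices $F(A)$. By compactness, this union is $D_1$ if and only if $F$ is proper.

(4) By Subsection \ref{ss:bc} and Proposition \ref{p:topopen}, $F$ preserves $^+$ if and only if $\alpha^{-1}(r(A))=r(F(A))$ for all $A\in C^a$. The inclusion $\supseteq$ always holds, and $\subseteq$ holds if $\Phi$ acts surjectively. Conversely, assume the equality and let $r(a)=\alpha(y')$. Choose $A\in C^a$ containing $a$, and put $q=rF(A)$. Let $E$ run over the compact open sets with $d(a)\in E\subseteq d(A)$. The sets $\{y\in\alpha^{-1}(E)\colon q(y)=y'\}$ are non-empty, by the equality for the slice $AE$. They are closed in the compact space $\alpha^{-1}(d(A))$ and form a filtered family. A common point $y$ satisfies $\alpha(y)=d(a)$ and $a\triangleright y=y'$.
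\end{proof}

This proves Theorem \ref{thm2}(3). Together with Theorems \ref{t:range} and \ref{t:bi}, it recovers the equivalences of \cite{K24} for all four types of morphisms considered there, with the following qualification.

\begin{remark}
By Theorems \ref{t:bi} and \ref{t:bool}(4), the morphisms of Boolean birestriction semigroups which preserve both $^*$ and $^+$ correspond to the cofunctors which act injectively and surjectively. Injectivity alone, which is the condition in \cite[Section 9, Equivalence theorem 2]{K24}, corresponds to preserving only $^*$. The two classes differ. Let $C$ have two objects and one non-unit arrow $a\colon x_1\to x_2$, and let $D$ be $C$ with an isolated object $y$ added. Extend the identity cofunctor by $\alpha(y)=x_2$. The resulting $\Phi$ acts injectively and is bijective on arrows, but $\Phi_*(\{a\}^+)$ contains the unit at $y$, while $(\Phi_*\{a\})^+$ does not.
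\end{remark}

\begin{example}
Let $C_0$ be the disjoint union of the one-point compactification $\mathbb N\cup\{\infty\}$ and a discrete copy $\{n'\colon n\in\mathbb N\}$ of $\mathbb N$. Add arrows $a_n\colon n\to n'$, and two arrows $b,c$ with domain $\infty$ and no range. Declare the set of units to be clopen, and $A=\{a_n\}_n\cup\{b\}$ and $B=\{a_n\}_n\cup\{c\}$ to be slices. A compact set contains only finitely many points $n'$, so $C$ is ample. In $C^a$ the element $A$ has no left local unit, and $A$ and $B$ have no meet. Thus $C^a$ is covered by neither \cite{K24} nor \cite{BJK26}.
\end{example}

\subsection{The semi-Boolean case}
A {\em marked ample semicategory} is an ample semicategory $C$ with a non-empty down-closed subset $\mathcal A\subseteq C^a$ which covers $C_1$ and is closed under $\odot$ and $^*$. A morphism $(C,\mathcal A)\to(D,\mathcal A')$ is a cofunctor with $\Phi_*\mathcal A\subseteq\mathcal A'$. The next result is Theorem \ref{thm2}(4).

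\begin{theorem}
The functor $(C,\mathcal A)\mapsto\mathcal A$ is an equivalence between marked ample semicategories and semi-Boolean restriction semigroups.
\end{theorem}

\begin{proof}
Let $S$ be semi-Boolean with projections $P$. By \cite[Section 2]{BJK26}, the prime filters of $P$ form a locally compact Stone space $X$. The map $e\mapsto O_e=\{x\colon e\in x\}$ embeds $P$ onto a basis of compact open sets, preserves meets and existing joins, and identifies $O_e$ with the Stone space of $\{f\colon f\leq e\}$. For $x\in X$ the set $\{e\colon(es)^*\in x\}$ is either empty or a prime filter. In the second case call it $\theta(s)(x)$. Then $\theta(s)^{-1}O_e=O_{(es)^*}$, and $\theta$ is an $\omega$-coherent action. Likewise, a morphism $F$ has a unique anchor map, which sends $y$ to $\{e\colon F(e)\in y\}$ when this set is non-empty. Conversely, by \eqref{eq:mor}, a morphism between these actions preserves $0$ and joins of bounded pairs of projections.

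By Lemma \ref{l:unit}, $G$ is ample and $\Theta$ is injective. The set $\Theta(S)$ is down-closed in $G^a$, since every compact open subset of $O_{s^*}$ is some $O_e$. So $S$ is isomorphic to the marking $\Theta(S)$ of $G$.

Now let $(C,\mathcal A)$ be marked. Then $\mathcal A$ is semi-Boolean, with unions as bounded joins. Its projections form a down-closed basis of compact open sets of $C_0$, so its prime filters of projections are the points of $C_0$, and its action is the one just described. As in Theorem \ref{t:adj}, the inclusion $\mathcal A\subseteq C^{op}$ is a presentation. By Corollary \ref{c:ff}, the functor is full and faithful.
\end{proof}

\end{document}
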